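\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\scrA}{\mathscr{A}}
\DeclareMathOperator{\Log}{Log}
\newcommand{\demph}[1]{{\sl #1}}

\title{Reflecting Amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 A subvariety of a complex torus has a finite amoeba basis when finitely many hypersurface amoebas cut out its amoeba.
 Nisse and Sottile proved that each component of such a variety lies in a translated subtorus whose dimension is at most that
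 of the amoeba.
 We give a short proof of their theorem.
 It reflects a convex set through a well-chosen point of the amoeba and then multiplies points of the variety.
 No semi-algebraic geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}

Finitely many polynomials suffice to cut out a subvariety $V$ of the torus $(\CC^\times)^n$, and also to cut out its tropical
variety~\cite{BJSST}.
Its amoeba $\scrA(V)\subset\RR^n$, which records the logarithms of the absolute values of the coordinates of its points,
behaves differently.
By a theorem of Purbhoo~\cite{Purbhoo}, $\scrA(V)$ is cut out by the amoebas of all the polynomials that vanish on $V$, but
no finite set of them need suffice.

Purbhoo remarked that dimension should obstruct finiteness when $\dim V<n/2$.
Schroeter and de Wolff~\cite{SdW} introduced the term amoeba basis, and Nisse~\cite{Nisse} used the higher convexity of amoeba
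complements to argue against finite bases under a genericity hypothesis.
Finite bases do exist in some cases, such as the varieties of matrices of less than full rank treated by Goucha and
Gouveia~\cite{GG}.
The general obstruction is the main theorem of Nisse and Sottile~\cite[Thm.~5.4 and Lem.~5.5]{NS}: if $V$ has a finite amoeba
basis and $\scrA(V)$ has dimension $d$, then every component of $V$ is contained in a translated subtorus of dimension at most $d$.

Their proof has three stages.
They first stratify all the amoebas involved, using the structure theory of semi-algebraic sets, and compare tangent spaces of
strata with supporting hyperplanes to see that $\scrA(V)$ is flat near its smooth points.
They next use semi-algebraicity again to show that these flat pieces have rational slopes, and pass to a quotient torus.
A last step treats those components whose amoebas are hidden inside the amoebas of other components.

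We prove the same statement without these stages.
Like Nisse and Sottile, we start from the fact that the complement of $\scrA(V)$ is a finite union of open convex sets.
On the amoeba of a given component, take a point that lies in the closures of as few of these sets as possible.
Reflection through this point carries the convex hull of the nearby part of that amoeba into $\scrA(V)$.
Since an average of logarithms is a multiple of the logarithm of a product, this convex hull has the dimension of the subtorus
generated by the component, once the component is translated to pass through the identity.
The subtorus is thus present from the start, no slope has to be proved rational, and all components are treated alike.

Both ingredients have precedents.
Keller and Perles~\cite[\S2]{KP} study complements of finite unions of convex sets by sorting points according to the sets that
they touch, and by noting that a cone opposite to a common part of these sets avoids all of them.
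Our reflection step is a variant of that argument.
We do not need their theorem on covering such a complement by affine subspaces~\cite[Thm.~1.6]{KP}, which is proved by a double
induction.
The generation of a closed subgroup by an irreducible variety through the identity is classical~\cite[Prop.~2.2]{Borel}; for
tori, see also the study of Hadamard powers in~\cite{AMO}.
We prove what we need of both ingredients, and our contribution is the proof obtained by combining them.

Section~\ref{S:background} fixes notation and states the standard facts that we use.
The theorem and its proof are in Section~\ref{S:proof}.

\section{Amoebas and subtori}\label{S:background}

Subvarieties of $(\CC^\times)^n$ are Zariski closed and may be reducible.
Topological terms refer to the Euclidean topology unless the Zariski topology is named.
The map
\[
  \Log\ \colon\ (\CC^\times)^n\ \longrightarrow\ \RR^n\,,\qquad
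  (z_1,\dotsc,z_n)\ \longmapsto\ (\log|z_1|,\dotsc,\log|z_n|)\,,
\]
is a continuous, open, surjective group homomorphism.
The \demph{amoeba} of a subvariety $V$ is $\scrA(V):=\Log(V)$, and $\scrA(f)$ denotes the amoeba of the zero set of a Laurent
polynomial $f$.
About the dimension of an amoeba we use only this: it is at least $e$ if the amoeba contains a nonempty open subset of an
$e$-dimensional affine subspace.

We quote one result on amoebas, which is also the starting point in~\cite{NS}.

\begin{proposition}[{\cite[Cor.~6.1.6]{GKZ}, \cite[\S2]{FPT}}]\label{P:convex}
 For a Laurent polynomial $f$, the set $\RR^n\smallsetminus\scrA(f)$ has finitely many connected components, and they are open
 and convex.
\end{proposition}

A \demph{subtorus} $\TT\subset(\CC^\times)^n$ is an irreducible subvariety that is a subgroup.
If $\dim\TT=e$, then $\TT$ is the isomorphic image of $(\CC^\times)^e$ under a monomial map $\varphi$ whose exponents form an
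$n\times e$ integer matrix $M$ of rank $e$~\cite[\S8]{Borel}.
As $\Log\varphi(t)=M\Log t$, the amoeba $\scrA(\TT)$ is a linear subspace of dimension $e$, and
$\Log\colon\TT\to\scrA(\TT)$ is an open map.
Following~\cite{NS}, we call a coset $a\TT$ an \demph{affine subtorus}, and we call a variety \demph{nondegenerate} if the only
affine subtorus containing it is $(\CC^\times)^n$.

We also use the following textbook property of morphisms.

\begin{proposition}\label{P:dominant}
 Let $\mu\colon X\to\TT$ be a morphism from an irreducible complex variety to a torus, with Zariski dense image.
 Then $\mu$ maps each nonempty open subset of $X$ to a set with nonempty interior in $\TT$.
\end{proposition}

Indeed, $\mu$ is a submersion on some nonempty Zariski open set of smooth points of $X$~\cite[Lem.~III.10.5]{Hartshorne}, such a
set is dense in $X$~\cite[Thm.~2.33]{Mumford}, and submersions are open maps.

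\section{Thin amoebas with a finite basis are degenerate}\label{S:proof}

A \demph{finite amoeba basis} for a subvariety $V\subset(\CC^\times)^n$ is a list of Laurent polynomials $f_1,\dotsc,f_r$ with
$\scrA(V)=\scrA(f_1)\cap\dotsb\cap\scrA(f_r)$.
They are not required to vanish on $V$.

\begin{theorem}[Nisse and Sottile {\cite[Thm.~5.4]{NS}}]\label{T:main}
 If $V\subset(\CC^\times)^n$ is irreducible and nondegenerate and $\dim\scrA(V)<n$, then $V$ has no finite amoeba basis.
\end{theorem}

This is immediate from the following sharper form~\cite[Lem.~5.5]{NS}, in which $V$ may be reducible.

\begin{lemma}\label{L:main}
 Suppose that $V\subset(\CC^\times)^n$ has a finite amoeba basis.
 Then every irreducible component $W$ of $V$ is contained in an affine subtorus of dimension at most $\dim\scrA(V)$.
\end{lemma}

\begin{proof}
 By Proposition~\ref{P:convex}, there are open convex sets $C_1,\dotsc,C_m$ with
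 \[
   \RR^n\smallsetminus\scrA(V)\ =\ C_1\cup\dotsb\cup C_m\,.
 \]
 For $w\in W$, put $I(w):=\{i \mid \Log w\in\overline{C_i}\}$.
 Choose $a\in W$ for which $I:=I(a)$ has the fewest elements.
 Replacing $V$, $W$, and $C_i$ by $a^{-1}V$, $a^{-1}W$, and $C_i-\Log a$, we may assume that $a=1$.
 In particular, $0\in\scrA(V)$.
 Let $B$ be an open ball centered at $0$ that misses $\overline{C_i}$ for every $i\notin I$, and set
 \[
   U\ :=\ W\cap\Log^{-1}(B)
   \qquad\mbox{and}\qquad
   K\ :=\ \{y\in B \mid y\in\overline{C_i}\mbox{ for all }i\in I\}\,.
 \]
 Then $U$ is an open neighborhood of $1$ in $W$, and $K$ is convex.
 We claim that
 \begin{equation}\label{Eq:reflect}
   \Log(U)\ \subset\ K
   \qquad\mbox{and}\qquad
   -K\ \subset\ \scrA(V)\,.
 \end{equation}

 If $u\in U$, then $I(u)\subset I$ by the choice of $B$, so $I(u)=I$ by the choice of $a$.
 This gives the first inclusion.
 For the second, suppose that $y\in K$ and $-y\in C_i$.
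 Since $-y\in B$, we have $i\in I$, and so $y\in\overline{C_i}$.
 The open set $-C_i$ contains $y$, and therefore meets $C_i$.
 Thus $C_i$ contains a point together with its negative, and hence contains their midpoint $0$.
 This contradicts $0\in\scrA(V)$ and proves~\eqref{Eq:reflect}.

 As $K$ is convex, \eqref{Eq:reflect} shows that for all $k\geq1$ and $u_1,\dotsc,u_k\in U$,
 \begin{equation}\label{Eq:average}
   -\tfrac{1}{k}\Log(u_1\dotsb u_k)\ =\ -\tfrac{1}{k}\bigl(\Log u_1+\dotsb+\Log u_k\bigr)
   \ \in\ -K\ \subset\ \scrA(V)\,.
 \end{equation}
 Lemma~\ref{L:products} below provides a subtorus $\TT\supset W$ and a $k$ for which the products $u_1\dotsb u_k$ cover a nonempty
 open subset of $\TT$.
 Now $-\frac{1}{k}\Log$ is an open map from $\TT$ to the linear space $\scrA(\TT)$.
 By~\eqref{Eq:average}, $\scrA(V)$ contains a nonempty open subset of $\scrA(\TT)$, and so $\dim\TT\leq\dim\scrA(V)$.
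\end{proof}

It remains to prove the statement about products.
The construction of $\TT$ is the usual one from the theory of algebraic groups~\cite[Prop.~2.2]{Borel}.

\begin{lemma}\label{L:products}
 Let $W\subset(\CC^\times)^n$ be an irreducible subvariety containing $1$.
 There are a subtorus $\TT\supset W$ and an integer $k\geq 1$ such that, for every nonempty open subset $U$ of $W$, the set
 $\{u_1\dotsb u_k\mid u_1,\dotsc,u_k\in U\}$ has nonempty interior in $\TT$.
\end{lemma}

\begin{proof}
 Let $W_j$ be the Zariski closure of the image of the multiplication map $W^j\to(\CC^\times)^n$, where $W^j$ is the Cartesian
 power.
 Each $W_j$ is irreducible, and $W=W_1\subset W_2\subset\dotsb$ because $1\in W$.
 Each strict inclusion raises the dimension, so the chain is constant from some term $\TT:=W_k$ onward.
 Multiplication sends a Zariski dense subset of $\TT\times\TT$ into $W_{2k}=\TT$, so $\TT\cdot\TT\subset\TT$.
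 For $t\in\TT$, the subvariety $t\TT\subset\TT$ has the same dimension as $\TT$.
 Hence $t\TT=\TT\ni 1$, and $t^{-1}\in\TT$.
 Thus $\TT$ is a subtorus.
 Now apply Proposition~\ref{P:dominant} to the multiplication map $W^k\to\TT$ and the open set $U^k$.
\end{proof}

This completes the proofs of Lemma~\ref{L:main} and Theorem~\ref{T:main}.
We end by illustrating the two steps and noting that the argument is local.

\begin{example}
 Let $V\subset(\CC^\times)^2$ be defined by $(z_1-1)(z_2-1)=0$, and let $W$ be its component $z_2=1$.
 The amoeba of $V$ is the union of the two axes, and we take the $C_i$ to be the four open quadrants.
 The set $I(w)$ has four elements when $|w_1|=1$ and two otherwise.
 A point of the second kind makes $K$ a horizontal segment, and~\eqref{Eq:reflect} holds.
 A point of the first kind would make $K$ a single point, so the choice of $a$ matters.

 For the second step, consider the line in $(\CC^\times)^3$ parameterized by $(t,t+1,t-1)$.
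 The product of its points with parameters $t_1,t_2,t_3$ is $(p(0),p(1),p(-1))$, where $p(s)=(s+t_1)(s+t_2)(s+t_3)$.
 A monic cubic can take any three values at $0,1,-1$, so these products fill the torus.
 After translating the line to pass through $1$, we may take $k=3$ and $\TT=(\CC^\times)^3$.
 Its amoeba has dimension at most two, so the line has no finite amoeba basis.
 \hfill$\diamond$
\end{example}

\begin{remark}
 Let $W$ be irreducible and nondegenerate, let $A$ be any finite intersection of hypersurface amoebas, and let $O\subset\RR^n$ be
 an open set with $\emptyset\neq\scrA(W)\cap O\subset A$.
 Run the proof of Lemma~\ref{L:main} with $A$ in place of $\scrA(V)$, choosing $a$ among the points of $W\cap\Log^{-1}(O)$ and
 choosing $B$ inside the corresponding translate of $O$.
 It shows that $A\cap O$ has nonempty interior.
 Consequently, when $\dim\scrA(W)<n$, there is no point of $\scrA(W)$ near which it coincides with a finite intersection of
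 hypersurface amoebas.
 \hfill$\diamond$
\end{remark}

\end{document}
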